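# The capacity–distortion function of bistatic ISAC is not computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity–distortion function of bistatic integrated sensing and communication (ISAC) is known for degraded channels and a few related classes. We prove that it has no computable characterization in general. For finite memoryless channels with Hamming distortion, approximating it is as hard as the halting problem, even when the communication channel is less noisy than the sensing channel. The same construction shows that the entropy characterization problem for three channels has no computable solution. Under logarithmic loss, in contrast, we solve the less noisy case exactly and show that sequence-wise and symbol-wise loss give different functions.

## 1. Problem, prior work and results

We use the model of Chen, Yu, Li, Shi, Ge and Tong [1]. A transmitter sends a codeword $X^n$ through a finite memoryless channel $p_{YZ|XS}$. The states $S^n$ are i.i.d. and independent of $X^n$. One receiver decodes the message from $Y^n$, and another estimates $S^n$ from $Z^n$. The largest reliable rate at expected per-symbol distortion $D$ is $C(D)$. Logarithms are natural.

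The channel to $Y$ is *less noisy* than the channel to $Z$ if $I(U;Y)\ge I(U;Z)$ for all $U-X-(Y,Z)$.

### Known results

Superposition coding achieves the rate

$$\min\{I(X;Y),\ I(X;Y|U)+I(U;Z)\}\tag{1}$$

with the distortion of the best estimate of $S$ from $(U,Z)$ [1,2]. Jiao et al. [2] gave a multi-letter formula and solved a degraded case. Chen et al. [1] solved both degradation orders under symbol-wise logarithmic loss, and some degraded cases under sequence-wise loss. They asked for a characterization without a degradation order, and whether the two losses ever give different answers. Peng, Yu, Chen and Chen [3] solved products of oppositely degraded channels, and vector Gaussian channels with squared error. In all these solved cases (1) is optimal.

Capacity is known to be uncomputable for channels with memory [4]. Exact solvability of network coding and exact membership in the almost entropic cone are undecidable [5,6], but those results do not exclude approximation algorithms. Marton's bound was recently shown to be suboptimal [7], which does not exclude another formula. To my knowledge, no capacity of a finite-alphabet memoryless system was previously known to be uncomputable.

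### New results

**Theorem 1.** From a Turing machine $\mathsf M$ one can compute a finite bistatic channel with rational probabilities, and rationals $\mu>0$ and $\omega_0<\omega_1$, such that under Hamming distortion

$$\sup_D\,[C(D)-\mu D]\ \begin{cases}\ge\omega_1&\text{if $\mathsf M$ halts,}\\ \le\omega_0&\text{otherwise.}\end{cases}$$

In these channels $Y$ is less noisy than $Z$ and does not depend on $S$. Consequently, no algorithm takes a channel and a feasible rational $D$ and outputs upper bounds converging to $C(D)$. In particular, none computes $C(D)$ to a prescribed accuracy.

This excludes every single-letter formula with computable cardinality bounds, and every such formula on a computable number of letters. It also covers the model of [2], where the communication receiver knows $S$.

The second result concerns the entropy characterization problem, which has a single-letter solution for two channels ([8]; [9, Ch. 15]). Given three channels with a common input and outputs $O_1,O_2,O_3$, let $\mathcal E$ be the closure of the set of vectors $\big(\frac1nH(O_j^n|U)\big)_{j=1,2,3}$. Here $n$ is arbitrary, $X^n$ is i.i.d. uniform, and $U-X^n-(O_1^n,O_2^n,O_3^n)$.

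**Theorem 2.** No algorithm, given three finite rational channels and a rational direction, approximates the support function of $\mathcal E$ to a prescribed accuracy.

Under symbol-wise and sequence-wise logarithmic loss, the distortions of a code are $\frac1n\sum_iH(S_i|Z^n)$ and $\frac1nH(S^n|Z^n)$ respectively [1].

**Theorem 3.** If either of $Y,Z$ is less noisy than the other, then

$$C_{\rm sym}(D)=\max\min\{I(X;Y),\ I(X;Y|U)+I(U;Z)\},$$
$$C_{\rm seq}(D)=\max\min\{I(X;Y),\ I(X;Y|U)+I(U;Z)+D-H(S|U,Z)\}.$$

Both maxima are over $p_{UX}$ with $H(S|U,Z)\le D$ and $|\mathcal U|\le|\mathcal X|+1$. The two functions differ in the binary case left open in [1]. For unordered channels, both formulas can be strictly below capacity.

Whether the logarithmic-loss functions are computable for all unordered channels is not settled here.

### The external input

We use the theorem of Bowen, Chapman, Lubotzky and Vidick on subgroup tests, which builds on MIP*=RE [12].

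**Theorem A** (the reduction of [10] combined with [11, Theorem 1.1]). From $\mathsf M$ one can compute a finite set $\mathcal B$ of words in a finitely generated free group, a predicate $\chi:2^{\mathcal B}\to\{0,1\}$, and a rational $\lambda\in(0,1)$ with the following property. Say that a point $v$ of an action *passes* if $\chi(\{w\in\mathcal B:vw=v\})=1$. The supremum, over actions on finite sets, of the fraction of passing points is $1$ if $\mathsf M$ halts, and at most $1-\lambda$ otherwise.

The tests in [10] draw one of finitely many predicates at random. Taking their conjunction gives the form above. We enlarge $\mathcal B$ to a ball of radius at least one about the identity $e$.

### Plan and conventions

For channels that are almost always erased, the gain over (1) is a second-order quantity. It is a sum of interactions between pairs of codeword symbols (§3). We encode Theorem A in the way symbols share random variables (§4). We then build one interaction that controls arbitrary correlations (§5) and a much weaker one that rewards the desired sharing (§6).

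The letter $K$ and the $O(\cdot)$ notation denote constants computable from the objects already fixed. They never depend on $n$ or on the distribution under study. The uniform distribution is $u$, and $m(p)=\min_xp_x$.

A *family* is a list of jointly distributed variables $X_1,\dots,X_n$ in $\mathcal X$. It has marginals $p_i$, pair laws $P_{ij}$, and covariance matrices $G_{ij}=P_{ij}-p_ip_j^\top$, measured in the Frobenius norm. It is *uniform* if every $p_i=u$.

## 2. Signed channels

Let $\xi(t)=t\ln t$. A *signed channel* is a finite formal sum $\sigma=\sum_yc_y[\ell_y]$ with $c_y\in\mathbb Q$, nonzero $\ell_y\in\mathbb Q_{\ge0}^{\mathcal X}$, and $\sum_yc_y\ell_y=0$. Put

$$\Phi_\sigma(p)=\sum_yc_y\,\xi(\ell_y\cdot p),\qquad J_{\sigma,\sigma'}(P)=\sum_{y,y'}c_yc'_{y'}\,\xi(\ell_y^\top P\ell'_{y'})=\sum_{y'}c'_{y'}\Phi_\sigma(P\ell'_{y'}),\tag{2}$$

and $J_\sigma=J_{\sigma,\sigma}$.

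Because $\sum c_y\ell_y=0$, the function $\Phi_\sigma$ is homogeneous of degree one and $J_\sigma$ vanishes at product distributions. If all entries of all $\ell_y$ are positive, the gradient of $J_\sigma$ vanishes there too. Let $Q$ be $\Phi_\sigma$ minus its tangent at $u$:

$$Q(p)=\sum_yc_y(\ell_y\cdot p)\ln\frac{\ell_y\cdot p}{\ell_y\cdot u}.$$

**Proposition 4.** From $\mathsf M$ one can compute $\mathcal X$, a signed channel $\sigma$, and positive rationals $v_0<v_1$ and $K_*$ such that:

1. $\Phi_\sigma$ is convex, so $Q\ge0$.
2. If $\mathsf M$ does not halt, every family satisfies $-\sum_{i\ne j}J_\sigma(P_{ij})\le v_0n+K_*\sum_iQ(p_i)$.
3. If $\mathsf M$ halts, some uniform family satisfies $-\sum_{i\ne j}J_\sigma(P_{ij})\ge v_1n$. Each $X_i$ is a tuple of variables from an independent collection, and shares variables with at most $K_*$ other $X_j$.

We prove this in §§4–7.

## 3. Proof of Theorems 1 and 2

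### The interpolation

Scale $\sigma$ down, rescaling $v_0,v_1$ accordingly, so that $\sum_{c_y>0}c_y\ell_y\le1$ entrywise. Let the channel $A^\pm$ output $y$ with probability $|c_y|\ell_y(x)$, for those $y$ with $\pm c_y>0$. Put the remaining probability, which is the same for both channels, on one extra output. Direct expansion gives

$$\mathrm{KL}(pA^+\|uA^+)-\mathrm{KL}(pA^-\|uA^-)=Q(p),\qquad I_{++}-I_{+-}-I_{-+}+I_{--}=J_\sigma(P).$$

Here $I_{\pm\pm}$ is the mutual information between the outputs when a pair with law $P$ passes independently through the indicated channels.

For rational $\epsilon\le1/2$ and $t\in[0,1]$, let $W_t$ apply $A^+$ with probability $\epsilon t$, apply $A^-$ with probability $\epsilon(1-t)$, and otherwise erase. The output reveals which case occurred. For a law $P$ on $\mathcal X^n$, let $O^n$ be the output of $W_t^{\otimes n}$ and put

$$g(t)=\mathrm{KL}\big(PW_t^{\otimes n}\,\|\,(uW_t)^{\otimes n}\big).$$

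Give each coordinate its own parameter $t_i$. The divergence is an average over the revealed cases, so it is affine in each $t_i$. The chain rule then gives, as in area-theorem arguments [13],

$$g'(t)=\epsilon\sum_i\mathbb E\,Q(P_{X_i|O_{-i}}),\qquad g''(t)=\epsilon^2\sum_{i\ne j}\mathbb E\,J_\sigma(P_{X_iX_j|O_{-ij}}),\tag{3}$$

where the subscripts indicate omitted outputs. In particular $g'\ge0$. With $\kappa=K_*\epsilon$, define

$$\Psi_1(P)=(1-\kappa)g'(0)-g(1)+g(0),$$
$$\Psi_2(P)=2(1-\kappa)\big[g(\tfrac12)-g(0)\big]-2\big[g(1)-g(\tfrac12)\big].$$

**If $\mathsf M$ does not halt.** Condition on $O^n$, apply Proposition 4(2) to the erased coordinates, and average. Erasures are independent of the input and of the other outputs, so

$$-(1-\epsilon)^2\epsilon^{-2}g''\le(1-\epsilon)\big(v_0n+K_*g'/\epsilon\big).$$

Thus $g''\ge-\beta n-2\kappa g'$, where $\beta=\epsilon^2v_0/(1-\epsilon)$. Grönwall's inequality gives

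$$g'(t+s)\ge(1-2\kappa s)g'(t)-\beta ns.$$

Integrate over $s\in[0,1]$ at $t=0$, and over $t\in[0,\frac12]$ at $s=\frac12$. This shows that $\Psi_1,\Psi_2\le\beta n/2$ for every $P$.

**If $\mathsf M$ halts.** Let $P^*$ be the law in Proposition 4(3). Call two indices adjacent if they share a variable. The posterior of $X_i$ in (3) is uniform unless a neighbour is unerased, so $g'=O(\epsilon^2n)$.

For an adjacent pair, the posterior in (3) equals $P_{ij}$ except with probability $O(\epsilon)$. A nonadjacent pair is conditionally independent unless it is joined by a path whose interior vertices are unerased. For $K_*\epsilon\le1/2$, the expected number of such pairs is at most $n\sum_{l\ge2}K_*^l\epsilon^{l-1}=O(\epsilon n)$.

Hence $-g''\ge\epsilon^2v_1n-O(\epsilon^3n)$, and

$$\Psi_1(P^*),\ \Psi_2(P^*)\ge\tfrac12\epsilon^2v_1n-O(\epsilon^3n).$$

Put $\omega=\epsilon^2(v_0+v_1)/4$. We can therefore compute $\epsilon$ such that $\kappa\le1/2$ and, for $j=1,2$,

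$$\begin{aligned}\Psi_j(P)/n&\le\omega-2\epsilon^3\ \text{ for all }n,P&&\text{if $\mathsf M$ does not halt,}\\ \Psi_j(P^*)/n&\ge\omega+2\epsilon^3&&\text{if $\mathsf M$ halts.}\end{aligned}\tag{4}$$

### Randomizing the positions

Concatenate $M$ independent copies of $P^*$ and apply a uniformly random permutation $U$ to the $N=Mn$ positions. The resulting $X^N$ is exchangeable, has uniform marginals, and its type converges in probability to $u$ as $M\to\infty$.

It can thus be coupled to an i.i.d. uniform sequence with expected Hamming distance $o(N)$: sort both sequences and apply a common random permutation. By Fano's inequality, replacing one sequence by the other changes each output entropy, conditioned on $U$ or not, by $o(N)$. So, for either sequence,

$$I(U;O^N)=Mg(t)+o(N),\tag{5}$$

where $g$ belongs to $P^*$.

### Proof of Theorem 2

Use the channels $W_0,W_{1/2},W_1$. For i.i.d. uniform $X^n$, the information $I(U;O^n)$ is the average of $g(t)$ over the laws $P_{X^n|U}$. Hence the average of $\Psi_2/n$ is a fixed computable affine function of the corresponding point of $\mathcal E$, with rational linear part. By (4) and (5), its maximum over $\mathcal E$ is at least $\omega+2\epsilon^3$ if $\mathsf M$ halts, and at most $\omega-2\epsilon^3$ otherwise. ∎

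### Proof of Theorem 1

Let $Y$ be the output of $W_1$, and put $\iota(x)=\mathrm{KL}(W_1(\cdot|x)\|uW_1)$. Then

$$I(X^n;Y^n)=\sum_i\iota\cdot p_i-g(1).$$

The function $\varphi(p)=(1-\kappa)\epsilon Q(p)-\iota\cdot p$ is convex and computable. So we can compute rational vectors $b_1,\dots,b_r$ with $|\max_jb_j\cdot p-\varphi(p)|\le\epsilon^3$ on the simplex. Fix a rational $B>2\max_j\|b_j\|_\infty$.

Let $S$ be uniform on $\mathbb Z_{4r}$. Given $X=x$, draw a noise variable $\tilde N\in\mathbb Z_{4r}$ with

$$\Pr(\tilde N=j\mid x)=\frac{1+b_j(x)/B}{2r},\qquad j=1,\dots,r,$$

and spread the remaining probability evenly over the other $3r$ values. The first $r$ values have probability at least $1/(4r)$, and the others at most $1/(4r)$.

Let $Z$ be the output of $W_0$, except that an erasure is replaced by the marked symbol $S+\tilde N$. This symbol is uniform and independent of $(X,\tilde N)$. Thus $Z$ is equivalent to $W_0$ as an observation of $X$, and

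$$I(U;Y)-I(U;Z)=\epsilon\big[\mathbb E\,Q(P_{X|U})-Q(P_X)\big]\ge0.$$

So $Y$ is less noisy than $Z$.

At an unerased position, $S_i$ is independent of $Z^n$. At an erased position, guessing $S_i$ amounts to guessing $\tilde N_i$ from $O_{-i}$. The least Hamming distortion for the input law $P$ is therefore

$$D(P)=D_0-\frac1{\mu n}\sum_i\mathbb E\max_j\,b_j\cdot P_{X_i|O_{-i}},$$

where $O^n$ is the output at $t=0$, $\mu=2rB/(1-\epsilon)$, and $D_0=1-\frac{\epsilon}{4r}-\frac{1-\epsilon}{2r}$. By (3),

$$\big|\,I(X^n;Y^n)+g(0)-\mu n(D(P)-D_0)-\Psi_1(P)\,\big|\le\epsilon^3n.\tag{6}$$

Suppose $\mathsf M$ does not halt. Apply (4) and (6) to the input law of any code. Fano's inequality and $g(0)\ge0$ give

$$C(D)-\mu D\le\omega_0:=\omega-\mu D_0-\epsilon^3\quad\text{for every }D.$$

Suppose $\mathsf M$ halts. Apply (1) to the $N$-fold product channel with the pair $(U,X^N)$ constructed above. The distortion is $D(P^*)$. By (5) and $g(1)\ge g(0)$, the rate per symbol tends to $[I(X^n;Y^n)+g(0)]/n$, evaluated at $P^*$. So the supremum is at least $\omega_1:=\omega_0+2\epsilon^3$.

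Finally, $C$ is nondecreasing and is constant for $D\ge1$. The least feasible distortion $D_{\min}$ is a computable rational, attained by a constant input. Upper bounds converging to $C$ on a sufficiently fine rational grid in $[D_{\min},1]$ would eventually certify $\sup_D[C(D)-\mu D]<\omega_1$ exactly when $\mathsf M$ does not halt. The non-halting machines would then be recursively enumerable, which is false. ∎

## 4. Encoding finite actions in shared variables

### Slots and ports

A *slot* is a pair $s=(\mathbf w,l)$, where $\mathbf w=(w_1,w_2,w_3)\in\mathcal B^3$ satisfies $w_1w_2w_3=e$, and $l\in\{1,2,3\}$. Its *label* is $w_l$. Its successor $s^+$ advances $l$ cyclically. Every word of $\mathcal B$ labels some slot. Set

$$\mathcal X=\mathbb Z_7^{\{\text{slots}\}}.$$

Each nonempty $T\subseteq\mathcal B$ defines two *ports* of type $T$:

$$x[T,0]=(x(s))_{\operatorname{label}(s)\in T},\qquad x[T,1]=(x(s^+))_{\operatorname{label}(s)\in T}.$$

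On their common alphabet, choose an injective rational function of mean zero, and let $f_T$ be its normalization to variance one. Make these choices so that the laws of all the functions $f_T$ and $-f_T$ under the uniform distribution are distinct. A generic choice works and can be found by search. For a port $a=(T,0)$ or $(T,1)$, put $f_a(x)=f_T(x[a])$.

Write $d(\cdot,\cdot)$ for the probability that two variables differ, and put $\theta=1/100$. In a uniform family, call $X_i[a]$ and $X_j[b]$ *close* if $a,b$ have the same type and $d(X_i[a],X_j[b])\le\theta$. Their correlation $\rho=\mathbb E f_a(X_i)f_b(X_j)$ satisfies

$$d/K\le1-\rho\le Kd\quad\text{for ports of the same type.}\tag{7}$$

There is also a computable $\rho_0\in(0,1)$ such that

$$\rho\ge-\rho_0\ \text{ always},\qquad\rho\le\rho_0\ \text{ unless the ports are close.}\tag{8}$$

Both facts follow from $2(1\mp\rho)=\mathbb E(f_a(X_i)\mp f_b(X_j))^2$, injectivity, and the distinctness of the laws.

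A family is *separated* if $d(X_i(s),X_j(s))>3\theta$ for all slots $s$ and all $i\ne j$. In a separated uniform family, $X_i[T,0]$ is close to $X_j[T,1]$ for at most one $j\ne i$. For an even integer $k$, let $r_T(i)=\rho^k$ for this pair, and let $r_T(i)=0$ if there is no such $j$.

By Möbius inversion, there are integers $\chi_T$, zero unless $e\in T$, such that $\chi(\Sigma)=\sum_{T\subseteq\Sigma}\chi_T$ whenever $e\in\Sigma\subseteq\mathcal B$. For a positive integer $L$, put

$$\beta_T=\chi_T+L\,\mathbf 1\{|T|=1\},\qquad \mathrm{Score}=\sum_i\sum_T\beta_T\,r_T(i),\qquad V=L|\mathcal B|+1.$$

### Canonical families

Given an action on a finite set $\mathcal V$, use the index set $\mathcal V\times\mathbb Z_3$ and the permutations $(v,z)\pi_w=(vw,z+1)$. For each triple $\mathbf w$ and index $i$, take an independent uniform element of $\mathbb Z_7$, called an *atom*. Place it in slot $(\mathbf w,1)$ of $i$, slot $(\mathbf w,2)$ of $i\pi_{w_1}$, and slot $(\mathbf w,3)$ of $i\pi_{w_1}\pi_{w_2}$.

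These three indices are distinct. The resulting *canonical family* is therefore uniform and separated. Each index shares atoms with at most twice as many indices as there are slots.

**Lemma 5.** One can compute $L$ and $k_0$ such that the following holds for all even $k\ge k_0$. If $\mathsf M$ halts, some canonical family has $\mathrm{Score}\ge(V-\lambda/8)n$. Otherwise every separated uniform family has $\mathrm{Score}\le(V-\lambda)n$.

*Proof.* In a canonical family, $r_T(i)=1$ if the indices $i\pi_w$, $w\in T$, all coincide, and $r_T(i)=0$ otherwise. So $\mathrm{Score}/n$ is $L|\mathcal B|$ plus the fraction of passing points. This proves the first claim.

For the second, put $\Delta_i=\sum_{w\in\mathcal B}(1-r_{\{w\}}(i))$ and $\Delta=\sum_i\Delta_i$. By separation, closeness of $X_i[\{w\},0]$ to $X_j[\{w\},1]$, with $j\ne i$, defines a partial injection $i\mapsto j$. It is undefined at no more than $\Delta$ indices. Extend it to a permutation $\pi_w$.

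Suppose $w_1w_2w_3=e$ and the three successive steps from $i$ to $i'=i\pi_{w_1}\pi_{w_2}\pi_{w_3}$ all come from closeness. Then $d(X_i(\mathbf w,1),X_{i'}(\mathbf w,1))\le3\theta$, so $i'=i$. Each relation $\pi_{w_1}\pi_{w_2}\pi_{w_3}=1$ thus fails on at most $3\Delta$ indices.

Consider what these relations imply when they hold exactly.

- The triple $(e,e,e)$ gives $\pi_e^3=1$.
- The triples $(w,w^{-1},e)$ and $(w,e,w^{-1})$ show that $\pi_e$ is central.
- Hence $\bar\pi_w=\pi_w\pi_e^{-1}$ satisfies $\bar\pi_w\bar\pi_{w'}=\bar\pi_{ww'}$ whenever $w,w',ww'\in\mathcal B$.

So each $\bar\pi_w$ equals the word $w$ evaluated at the permutations $\bar\pi$ of the generators. Each such identity is a product of a computable number of conjugates of the relators and their inverses. In our family it therefore fails on at most $K\Delta$ indices.

It follows that, for all but $K\Delta$ indices, $\Sigma_i=\{w:i\pi_w=i\pi_e\}$ is the set of words of $\mathcal B$ fixing $i$ in one genuine action of the free group. Theorem A gives

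$$\sum_i\chi(\Sigma_i)\le(1-\lambda)n+K\Delta.\tag{9}$$

We claim that for $T\ni e$, with $K$ independent of $k$,

$$|r_T(i)-\mathbf 1\{T\subseteq\Sigma_i\}|\le K\Delta_i.\tag{10}$$

This is trivial if $\Delta_i\ge1/2$. If $T\not\subseteq\Sigma_i$, then $r_T(i)=0$, because closeness for $T$ implies closeness for each $w\in T$.

In the remaining case, each $r_{\{w\}}(i)=\rho_w^k$ exceeds $1/2$. For large $k$, (8) gives $\rho_w>0$, so

$$k(1-\rho_w)\le-\ln r_{\{w\}}(i)\le2(1-r_{\{w\}}(i)).$$

By (7) and a union bound, $d(X_i[T,0],X_{i\pi_e}[T,1])\le K\Delta_i/k$. This is at most $\theta$ for large $k$. Applying (7) again gives $1-r_T(i)\le k(1-\rho)\le K\Delta_i$, which proves (10).

By (9) and (10), $\mathrm{Score}\le(V-\lambda)n+(K-L)\Delta$, where $K$ does not depend on $k$ or $L$. Take $L\ge K$. ∎

## 5. An interaction that controls correlations

For each slot $s=(\mathbf w,l)$, consider the following pairs of disjoint sets, called *splits*:

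- *fine splits* $(\{x\},\{x'\})$, where $x\in\mathcal X$ and $x'$ is obtained from $x$ by adding $l$ in slot $s$;
- *coarse splits* $(\{x:x(s)=b\},\{x:x(s)=b+l\})$, where $b\in\mathbb Z_7$.

Define

$$\sigma_0=\sum_{\text{splits }(F,F')}\big([\mathbf 1_F]+[\mathbf 1_{F'}]-[\mathbf 1_{F\cup F'}]\big).$$

Write $\Phi_0,J_0$ for its functions (2). For a family, put $\Pi=\sum_{i\ne j}J_0(P_{ij})$.

**Lemma 6.**

(a) $\nabla^2\Phi_0(p)[v,v]\ge m(p)\|v\|^2/K$ for positive distributions $p$ and $\sum_xv_x=0$.

(b) $J_0\ge0$, and $\Pi=0$ for canonical families.

(c) If $p_i,p_j$ are within total variation $\theta$ of $u$ and $d(X_i(s),X_j(s))\le5\theta$ for some slot $s$, then $J_0(P_{ij})\ge10^{-5}$.

(d) For every family and all index sets $I,I'$,

$$\sum_{i\in I,\,j\in I'}m(p_i)^4m(p_j)^4\|G_{ij}\|^2\le K\sqrt{(|I|+\Pi)(|I'|+\Pi)}.$$

*Proof.* The fine splits are the edges of a connected graph on $\mathcal X$. So for every function $\alpha$ and distribution $p$,

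$$|\mathcal X|\sum_{\text{edges }xx'}(\alpha_x-\alpha_{x'})^2\ge(\max\alpha-\min\alpha)^2\ge\sum_xp_x^2(\alpha_x-p\cdot\alpha)^2.\tag{11}$$

(a) The Hessian of $\xi(s)+\xi(t)-\xi(s+t)$ in direction $(s\alpha,t\alpha')$ is $\frac{st}{s+t}(\alpha-\alpha')^2\ge0$. Keep only the fine splits and apply (11) to $\alpha_x=v_x/p_x$.

(b) A pair of splits determines a $2\times2$ matrix $A$ of joint probabilities, with total mass $|A|\le1$. Its contribution to $J_0$ is $|A|$ times the mutual information of $A/|A|$. By Pinsker's inequality,

$$J_0(P)\ge\sum_{\text{pairs of splits}}(\det A)^2.\tag{12}$$

In a canonical family, take $i\ne j$ and a split for each. Condition on $X_i$ and $X_j$ lying in the unions of their respective splits. This is a product event, so the atoms remain independent. Each symbol's side of its split is determined by one atom.

If these two atoms differ, the sides are independent. If they are the same, that atom occupies slots $(\mathbf w,l)$ and $(\mathbf w,l')$ with $l\ne l'$. It is confined to a set $\{b,b+l\}\cap\{b',b'+l'\}$. This set has at most one element, since $\pm1,\pm2,\pm3$ are distinct modulo 7. In both cases the mutual information is zero.

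(c) Use the same coarse split of slot $s$ for both symbols. The diagonal entries of $A$ are at least $1/7-6\theta$, and the others are at most $5\theta$. So $\det A>0.004$, and (12) applies.

(d) Let $e_{ix}=\mathbf 1\{X_i=x\}$, regarded as an element of $L^2$ of the probability space. Use the exterior square with inner product

$$\langle a\wedge b,c\wedge d\rangle=\langle a,c\rangle\langle b,d\rangle-\langle a,d\rangle\langle b,c\rangle.$$

Define

$$\Omega_i=\sum_{\text{edges }xx'}(e_{ix}\wedge e_{ix'})^{\otimes2},\qquad\Theta_i=m(p_i)^4\sum_x(1\wedge e_{ix})^{\otimes2}.$$

Then $\langle\Theta_i,\Theta_j\rangle=m(p_i)^4m(p_j)^4\|G_{ij}\|^2$. By (12), $\langle\Omega_i,\Omega_j\rangle\le J_0(P_{ij})$ for $i\neq j$, and clearly $\|\Omega_i\|^2\le K$. If $m(p_i)>0$, then

$$\langle e_{ix}\wedge e_{ix'},1\wedge e_{jy}\rangle=p_i(x)p_i(x')(\alpha_{x'}-\alpha_x),\qquad\alpha_x=\Pr(X_j=y\mid X_i=x).$$

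Square this, sum over edges and over $y$, and apply (11). The result is

$$|\mathcal X|\langle\Omega_i,\Theta_j\rangle\ge\langle\Theta_i,\Theta_j\rangle\quad\text{for all }i,j.$$

This inequality is trivial when $m(p_i)=0$.

Write $\Theta_I,\Omega_I$ for the sums over $I$. Summing over $i,j\in I$ and applying Cauchy–Schwarz gives

$$\|\Theta_I\|\le|\mathcal X|\,\|\Omega_I\|\le K\sqrt{|I|+\Pi}.$$

The left side of (d) is $\langle\Theta_I,\Theta_{I'}\rangle$, so (d) follows. ∎

## 6. An interaction that measures the score

**Lemma 7.** Given a rational $\delta>0$, one can compute an even $k\ge k_0$, a signed channel $\sigma_1$ with functions $\Phi_1,J_1$, and a constant $K_1$ with the following properties. Here $P$ has marginals $p,q$ and covariance $G$.

(a) $|\nabla^2\Phi_1(p)[v,v]|\le K_1m(p)\|v\|^2$.

(b) $|J_1(P)|\le K_1m(p)^4m(q)^4\|G\|^2$.

(c) If $\tau\in[0,1]$ and $P'$ has covariance $(1-\tau)^2G$ and marginals within total variation $\tau$ of $p,q$, then $|J_1(P)-J_1(P')|\le K_1\tau\|G\|^2$.

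(d) Every separated uniform family satisfies

$$\Big|\sum_{i\ne j}J_1(P_{ij})+\mathrm{Score}\Big|\le\delta\sum_{i\ne j}\|G_{ij}\|^2.$$

*Proof.* **Step 1: a polynomial.** Let $L_0$ be the space of mean-zero functions in $L^2(u)$, and write distributions as $p=u(1+z)$ with $z\in L_0$. A pair law $P$ with uniform marginals defines an operator on $L_0$ by $\langle f,\Gamma f'\rangle=\mathbb Ef(X)f'(X')$. Its operator norm satisfies $\|\Gamma\|\le\min(1,|\mathcal X|\,\|G\|)$.

For a power series $\Xi$ on $L_0$, regard its homogeneous parts $\Xi_j$ as symmetric tensors, and set

$$\mathcal J_\Xi(P)=\sum_{j\ge2}(-1)^jj(j-1)\langle\Xi_j,\Gamma^{\otimes j}\Xi_j\rangle.\tag{13}$$

Let $\psi(z)=\prod_x(1-z(x)^2)^{10}$. Its homogeneous parts $\psi_r$ have even degrees $r\le R=20|\mathcal X|$, and $\psi_0=1$. For ports $a,b$, put $\gamma_{ab}=\sum_r\psi_r(f_a)\psi_r(f_b)$. The polynomial $\psi$ is symmetric, so for ports of the same type $T$ this is a rational $\gamma_T\ge1$. Define

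$$\alpha_{(T,0)}=1,\qquad\alpha_{(T,1)}=-\frac{\beta_T}{2\gamma_T},\qquad\Xi(z)=\frac{\psi(z)}k\sum_a\alpha_a\langle f_a,z\rangle^k.$$

With $\rho_{ab}=\langle f_a,\Gamma f_b\rangle$, we claim that for even $k\ge2R+4$,

$$\mathcal J_\Xi(P)=\sum_{a,b}\alpha_a\alpha_b\gamma_{ab}\rho_{ab}^k+O(k^{-1/2})\|\Gamma\|^2,\tag{14}$$

where the constant does not depend on $k$.

Fix $a,b,r$ and write $\rho=\rho_{ab}$. The pairing of the symmetrizations of $\psi_r\otimes f_a^{\otimes k}$ and $\psi_r\otimes f_b^{\otimes k}$ is an average over matchings of their $k+r$ tensor factors. Each matching has at least $k-r$ pairs $(f_a,f_b)$, so it contributes $O(|\rho|^{k-R})$.

In all but an $O(1/k)$ fraction of matchings, no factor of one $\psi_r$ meets a factor of the other. Such a matching contributes exactly

$$\psi_r(\Gamma f_b)\,\psi_r(\Gamma^\top f_a)\,\rho^{k-r}.$$

Both $\|\Gamma f_b-\rho f_a\|^2$ and $\|\Gamma^\top f_a-\rho f_b\|^2$ are at most $1-\rho^2$. As $r$ is even, this contribution equals

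$$\psi_r(f_a)\psi_r(f_b)\rho^k+O\big(\sqrt{1-\rho^2}\,|\rho|^{k-R}\big).$$

The weight of this pairing in (13) is $(k+r)(k+r-1)/k^2=1+O(1/k)$. Finally,

$$\big(k^{-1}+\sqrt{1-\rho^2}\big)|\rho|^{k-R}=O(k^{-1/2})\rho^2\quad\text{on }[-1,1].$$

This proves (14).

Sum the main term of (14) over $i\ne j$ in a separated uniform family. By (8), ports that are not close contribute $O(\rho_0^{k-2})\|G_{ij}\|^2$ for each pair $i,j$. Separation excludes closeness when $a=b$. The remaining close pairs have the form $(T,0),(T,1)$, in either order, and contribute exactly $-\mathrm{Score}$. Fix $k$ so large that (d) holds for $\mathcal J_\Xi$ with $\delta/2$ in place of $\delta$.

**Step 2: realization by a signed channel.** We have $\langle f_a,z\rangle=f_a\cdot p$ and $1-z(x)^2=|\mathcal X|p_x(2-|\mathcal X|p_x)$. Hence $\Xi=\sum_\nu e_\nu p^\nu$, where every exponent satisfies $\nu_x\ge10$. The coefficients $e_\nu$ are rational because $k$ is even.

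For rational $h>0$, let $\nabla_x[\ell]=([\ell+h\mathbf 1_x]-[\ell])/h$, and define

$$\sigma_1=\sum_\nu\frac{(-1)^{|\nu|}e_\nu}{(|\nu|-2)!}\Big(\prod_x\nabla_x^{\nu_x}\Big)[\mathbf 1].$$

Differences of order at least two annihilate linear functions, so this is a signed channel. Since $\xi^{(j)}(t)=(-1)^j(j-2)!\,t^{1-j}$,

$$\Phi_1(p)=\sum_\nu e_\nu\,p^\nu\ \mathbb E\big[((\mathbf 1+h\zeta_\nu)\cdot p)^{1-|\nu|}\big].\tag{15}$$

Here $\zeta_\nu(x)$ is a sum of $\nu_x$ uniform variables on $[0,1]$, all independent.

Write the vectors of $\sigma_1$ as $\ell_y=\bar\ell_y(1+g_y)$, where $\bar\ell_y>0$ is a scalar, $g_y\in L_0$ and $\|g_y\|=O(h)$. Use the expansion

$$\xi(1+t)=t+\sum_{j\ge2}\frac{(-t)^j}{j(j-1)}.$$

With $M_j=\sum_yc_y\bar\ell_y\,g_y^{\otimes j}$, the degree-$j$ part of $\Phi_1(u(1+z))$ is $\frac{(-1)^j}{j(j-1)}M_j$ for $j\ge2$. For uniform marginals and small $h$, the same expansion and $\sum c_y\ell_y=0$ give

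$$J_1(P)=\sum_{j\ge2}\frac{(-1)^j}{j(j-1)}\langle M_j,\Gamma^{\otimes j}M_j\rangle=\mathcal J_{\Phi_1}(P).$$

By (15), $\Phi_1-\Xi=O(h)$ on any fixed complex polydisc in $z$. Cauchy's estimates on a large enough polydisc bound the Hilbert–Schmidt norm of the degree-$j$ part of this difference by $Kh2^{-j}$. Therefore $|J_1-\mathcal J_\Xi|\le Kh\|\Gamma\|^2$. Fix $h$ small enough that (d) holds.

**Step 3: the bounds (a)–(c).** By (15), $\Phi_1(p)$ is $\prod_xp_x^{10}$ times a function analytic near every nonzero point of the nonnegative orthant. This gives (a).

In (2), $P\ell_y$ lies entrywise between $p$ and $Kp$. So $J_1$ is smooth on the closed simplex of pair laws, and its Hessian is $O(m(p)^8)$. By symmetry it is also $O(m(q)^8)$, and hence $O(m(p)^4m(q)^4)$. Since $J_1$ and its gradient vanish at product laws,

$$J_1(P)=\int_0^1(1-t)\,\nabla^2J_1(pq^\top+tG)[G,G]\,dt.$$

The marginals are constant along this segment, which gives (b). Replacing $P$ by $P'$ moves the segment by $O(\tau)$ and multiplies $G$ by $(1-\tau)^2$. The Hessian is bounded and Lipschitz, so (c) follows. ∎

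## 7. Proof of Proposition 4

Choose $K_0$ at least as large as the constant in Lemma 6(d), and large enough that

$$\sum\|G_{ij}\|^2\le K_0(n+\Pi)\tag{16}$$

when the sum is restricted to indices with $m(p_i),m(p_j)\ge1/(2|\mathcal X|)$. This constant depends only on $\sigma_0$. Apply Lemma 7 with $\delta=\lambda/(8K_0)$. Then fix a positive rational

$$\tau\le\min\Big\{\theta,\ \frac1{2|\mathcal X|},\ \frac\lambda{16K_0K_1}\Big\}.$$

We take $\sigma=\sigma_0+\eta\sigma_1$, with a small rational $\eta>0$ chosen last.

**Convexity and cross terms.** By Lemmas 6(a) and 7(a), there is a computable $K_2$ such that $K_2\Phi_0\pm\Phi_1$ are convex on the simplex. Being homogeneous, they are subadditive on the nonnegative orthant. By (2),

$$J_{\sigma_1,\sigma_0}(P)=\sum_{\text{splits}}\big[\Phi_1(P\mathbf 1_F)+\Phi_1(P\mathbf 1_{F'})-\Phi_1(P\mathbf 1_F+P\mathbf 1_{F'})\big].$$

The same formula with $\Phi_0$ gives $J_0$. Hence $|J_{\sigma_1,\sigma_0}|\le K_2J_0$, and likewise $|J_{\sigma_0,\sigma_1}|\le K_2J_0$. For $\eta\le1/(4K_2)$, we obtain

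$$J_\sigma\ge\tfrac12J_0+\eta^2J_1,\qquad J_\sigma=\eta^2J_1\ \text{ wherever }J_0=0.\tag{17}$$

Also $\Phi_\sigma-\frac12\Phi_0$ is convex. This proves part 1. Integrating Lemma 6(a) along the segment from $u$ to $p$ gives

$$Q(p)\ge\|p-u\|^2/K.\tag{18}$$

**If $\mathsf M$ halts.** Take the canonical family of Lemma 5. It has $\Pi=0$. By (16), (17) and Lemma 7(d),

$$-\sum_{i\ne j}J_\sigma(P_{ij})\ge\eta^2(V-\lambda/4)\,n.$$

This proves part 3 with $v_1=\eta^2(V-\lambda/4)$, provided $K_*$ is at least twice the number of slots.

**If $\mathsf M$ does not halt.** Take any family. Call $i$ *flat* if $(1-\tau)p_i\le u$ entrywise. A flat index satisfies $u=(1-\tau)p_i+\tau p_i'$ for some distribution $p_i'$. Thus $p_i$ is within total variation $\tau$ of $u$, and $m(p_i)\ge1/(2|\mathcal X|)$. An index that is not flat has $\|p_i-u\|\ge\tau/|\mathcal X|$.

Call a flat index $i$ *good* if $d(X_i(s),X_j(s))>5\theta$ for every other flat $j$ and every slot $s$. By Lemma 6(c), the number $n_b$ of indices that are not good satisfies

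$$n_b\le(|\mathcal X|/\tau)^2\sum_i\|p_i-u\|^2+10^5\,\Pi.\tag{19}$$

Independently for each good $i$, replace $X_i$ with probability $\tau$ by a fresh sample from $p_i'$. The new family on the good indices is uniform, and its covariances are $(1-\tau)^2G_{ij}$ for $i\neq j$. It is separated because $5\theta-2\tau\ge3\theta$. Lemma 5, Lemma 7(c,d) and (16) give, for the original family,

$$-\sum_{i\ne j\text{ good}}J_1(P_{ij})\le(V-\lambda)n+(\delta+K_1\tau)K_0(n+\Pi).$$

By Lemmas 7(b) and 6(d), all other pairs contribute at most

$$2K_0K_1\sqrt{(n_b+\Pi)(n+\Pi)}\le K_0K_1\big[\tau(n+\Pi)+(n_b+\Pi)/\tau\big].$$

Add these bounds, and use (19) and the choices of $\delta,\tau$. For a computable $K_3$ independent of $\eta$,

$$-\sum_{i\ne j}J_1(P_{ij})\le(V-3\lambda/4)\,n+K_3\Big(\Pi+\sum_i\|p_i-u\|^2\Big).$$

Now fix $\eta\le1/(4K_2)$ with $\eta^2K_3\le1/2$. In (17), the term $\frac12J_0$ absorbs $\eta^2K_3\Pi$. With (18), this proves part 2 with $v_0=\eta^2(V-3\lambda/4)<v_1$. ∎

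## 8. Logarithmic loss: proof of Theorem 3

The cardinality bound follows from the support lemma [9].

**Achievability.** The symbol-wise bound is [1, Theorem 1]. For sequence-wise loss, put $r=D-H(S|U,Z)$. Use a superposition code with cloud rate below $I(U;Z)+r$, satellite rate below $I(X;Y|U)$, and total rate below $I(X;Y)$. A layer is omitted if its bound is zero. The communication receiver decodes by the standard analysis [14, Ch. 5].

If the sensing receiver were told $nr$ nats of the cloud index, it could decode the rest. So $H(U^n|Z^n)\le nr+o(n)$, averaged over codebooks. Hence

$$H(S^n|Z^n)\le H(S^n|U^n,Z^n)+H(U^n|Z^n)\le nD+o(n).$$

**Converse.** Always $R\le I(X;Y)$ and $D\ge H(S|X,Z)$ for the time-averaged input. If $Z$ is less noisy than $Y$, the choice $U=X$ attains these bounds.

Suppose $Y$ is less noisy than $Z$. Let $\tilde Z=Z$ for symbol-wise loss and $\tilde Z=(Z,S)$ for sequence-wise loss. Put $U_i=(Y^{i-1},\tilde Z_{i+1}^n)$. Let $U$ consist of a uniform time index together with the corresponding $U_i$. Csiszár's sum identity [14, Ch. 2] gives

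$$I(X^n;Y^n)=I(X^n;\tilde Z^n)+n\big[I(X;Y|U)-I(X;\tilde Z|U)\big].\tag{20}$$

Replace $Z_1,\dots,Z_{i-1}$ by $Y_1,\dots,Y_{i-1}$ one at a time, applying the less noisy condition conditionally at each step. This gives

$$H(S_i|Z^i,\tilde Z_{i+1}^n)\ge H(S_i|U_i,Z_i).$$

For either loss, the left sides sum to the total distortion. So $H(S|U,Z)\le D+o(1)$.

For symbol-wise loss, insert $I(X^n;Z^n)\le nI(X;Z)$ in (20). For sequence-wise loss, insert

$$I(X^n;\tilde Z^n)\le n\big[I(X;Z)+D-H(S|X,Z)+o(1)\big],$$
$$I(X;\tilde Z|U)=I(X;Z|U)+H(S|U,Z)-H(S|X,Z).$$

Fano's inequality and compactness give the two formulas.

**The two losses differ.** Let $Y=X\oplus N_1$ and $Z=X\oplus N_2\oplus S$. The variables $N_1,N_2,S$ are independent Bernoulli with parameters $\beta_1,\beta_2,\beta_S\in(0,\frac12)$, where $\beta_2<\beta_1<\beta_2*\beta_S$ and $*$ is binary convolution. Then $Z$ is a degraded version of $Y$, and $Y$ is a degraded version of $(Z,S)$.

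The second term in the formula for $C_{\rm seq}$ equals

$$I(X;Y|U)-I(X;Z,S|U)+I(X;Z)+D-H(S|X,Z).$$

So uniform $X$ and $U=X$ are optimal. With $H_b$ the binary entropy,

$$C_{\rm seq}(D)=\min\{\ln2-H_b(\beta_1),\ \ln2-H_b(\beta_2)-H_b(\beta_S)+D\}$$

for $D\ge D_{\min}=H_b(\beta_2)+H_b(\beta_S)-H_b(\beta_2*\beta_S)$.

By [1, Theorem 3], $C_{\rm sym}$ is linear on $[D_{\min},H_b(\beta_S)]$, with the same endpoint values and slope in $(0,1)$. Hence $C_{\rm seq}>C_{\rm sym}$ throughout the interior of this interval.

**Both formulas can fail without an order.** Let $\mathcal X=\mathbb Z_6$ and let $S$ be uniform on $\{0,2,4\}$. Let $Y$ be $X$ erased with probability $1/3$. With probability $1-\delta$, let $Z$ be the unordered pair $\{X,X'\}$, where $X'$ is uniform among the symbols of opposite parity. With probability $\delta$, let $Z=X+S$. Take $D=(1-\delta+\delta^2)\ln3$.

The constraint $H(S|U,Z)\le D$ says that $H(X|U,X\bmod2)\le\delta\ln3$. In any limit as $\delta\to0$, each law of $X$ given $U$ is supported on one even and one odd symbol. On such a pair, both limiting channels are erasure channels with erasure probability $1/3$. Also $D-H(S|U,Z)\to0$. By compactness, both formulas are at most

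$$\max I(X;Z)+o(1)=\ln3+o(1).$$

Now apply (1) to two channel uses, with $X_1,X_2$ independent and uniform and $U=X_2-X_1$. Suppose one sensing output is of the form $X+S$ and the other is a pair. The first reveals both parities, given $U$, and the second then determines both inputs. Hence $H(S_i|U,Z_1,Z_2)=D$ for $i=1,2$, so the constraint holds under either loss.

As $\delta\to0$,

$$I(X^2;Y^2|U)=\tfrac89\ln6,\qquad I(U;Z^2)\to2\ln3-\ln6+\tfrac13\ln2.$$

Half their sum tends to $\ln3+\frac1{18}\ln\frac43$, which is below $I(X;Y)=\frac23\ln6$. This is therefore the limiting achieved rate. For small $\delta$, the achieved rate exceeds both formulas. ∎
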